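\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{{\rm diff}}
\newcommand{\dc}{{\rm disc}}
\numberwithin{equation}{section}

\begin{document}

\title{Transportation of random measures with atoms on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\xi$ and $\eta$ be jointly stationary and ergodic random measures on
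$\R^d$ with the same finite intensity. An equivariant map that transports
$\xi$ to $\eta$ and depends on nothing else is known to exist if $\xi$ is
diffuse once the invariant directions of the pair are factored out. We
treat the remaining case, in which the source has atoms, and give an
existence criterion in terms of superadditive functions of their masses.
For non-periodic pairs it is necessary and sufficient if the source atoms
have finite intensity and their masses are generic, for instance discrete
or independent. If either hypothesis is dropped, then no Borel condition
on the distribution of $(\xi,\eta)$ characterises existence. For $d\ge2$
this is so even among diffuse measures.
\end{abstract}

\section{Introduction}

An invariant transport between two stationary random measures couples
their Palm versions by a random shift \cite{HP05,LT09}. If the transport
is a map determined by the two measures, then the shift needs no external
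randomisation. In the ergodic case transport kernels exist as soon as the
intensities agree \cite{LT09}, but maps need not exist. This paper is
about deciding when they do.

We first fix some terminology; details are in Section~\ref{secprelim}.
A {\em pair} consists of jointly stationary and ergodic random measures
$\xi$ (the {\em source}) and $\eta$ (the {\em destination}) on $\R^d$ with
intensities
$$
0<\lambda_\xi=\lambda_\eta<\infty .
$$
An {\em allocation} is a random map $\tau\colon\R^d\to\R^d\cup\{\infty\}$
that commutes with shifts. It is {\em balancing} if it maps $\xi$ to
$\eta$, and it is a {\em factor} if it is a function of $(\xi,\eta)$.

The group $H$ of shifts that fix both $\xi$ and $\eta$ is almost surely
constant. The pair is {\em periodic} if $\R^d/H$ is compact. The largest
linear subspace $V$ of $H$ is the space of {\em invariant directions}.
With $\lambda_V$ denoting Lebesgue measure on $V$, we have
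$$
\xi=\lambda_V\otimes\xi',\qquad \eta=\lambda_V\otimes\eta',
$$
where $(\xi',\eta')$ is a pair on $V^\perp$, the {\em reduced pair}. If
$V=\{0\}$, it is just $(\xi,\eta)$.

Last and Thorisson \cite{LT21} constructed a balancing allocation for a
diffuse source, given an auxiliary point process. They also found a
diffuse pair with no balancing factor allocation, and pointed to the
problem of a complete characterisation. Huesmann and M\"uller \cite{HM23}
obtained a factor allocation for sources that do not charge
$(d-1)$-rectifiable sets. Khezeli and Mellick \cite{KM23} obtained one
whenever $\xi'$ is diffuse, and left open the case in which $\xi'$ has
atoms.

An atom cannot be split. It must be sent to an atom of the destination
that has room for it, so the open case is a bin packing problem. Its basic
data are the {\em spectra} $\alpha$ and $\beta$. These are the measures on
$(0,\infty)$ such that $\alpha(B)$ is the intensity of the atoms of $\xi'$
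with mass in $B$, and $\beta(B)$ is the same quantity for $\eta'$. Two
examples, both with $V=\{0\}$, show what to expect.

\vspace{4mm}\noindent
{\bf Equal atoms:} Let $\alpha=q\delta_a$. An atom of $\eta$ of mass $u$
can receive at most $\lfloor u/a\rfloor$ atoms of $\xi$. Hence we need
\begin{align}\label{equal}
q\le\int\lfloor u/a\rfloor\,\beta(du).
\end{align}
For non-periodic pairs this will turn out to be sufficient as well.

\vspace{4mm}\noindent
{\bf Uniform atoms:} Let $\eta$ be a Poisson process of intensity $1$, and
let $\alpha$ be $q$ times Lebesgue measure on $(0,1)$, where $0<q\le2$.
The diffuse part of $\xi$ then has intensity $1-q/2$. For $q<2$ we shall
see that a balancing factor allocation always exists. For $q=2$ the spectra
do not decide the matter. If each point of $\eta$ is accompanied, at two
fixed displacements, by atoms of masses $u$ and $1-u$, there is an obvious
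allocation. If the masses are independent marks, there is none, since no
finite set of them adds up to $1$.

\vspace{4mm}

Let $\Phi$ be the set of functions $\phi$ on $[0,\infty)$ with
$$
0\le\phi(s)\le s,\qquad \phi(s)+\phi(t)\le\phi(s+t),\qquad s,t\ge0 .
$$
These functions are non-decreasing. Put
$$
\Delta(\phi):=\int\phi\,d\beta-\int\phi\,d\alpha .
$$
The general form of \eqref{equal} is
\begin{align}\tag{I}\label{I}
\Delta(\phi)\ge0,\qquad\phi\in\Phi .
\end{align}
Call $u>0$ {\em loose} if \eqref{I} has room to spare at $u$, in the sense
that for some $\eps\in(0,u)$
\begin{align}\label{loose}
\Delta(\phi)\ge\eps\big(\phi(u+\eps)-\phi(u-\eps)\big),\qquad\phi\in\Phi .
\end{align}
Writing $\alpha^\df$ and $\beta^\df$ for the diffuse parts of the spectra,
we consider the conditions
\begin{align}
\tag{II}\label{II}
&\text{$\alpha^\df$-almost every $u$ is loose,}\\
\tag{III}\label{III}
&\text{$\beta^\df$-almost every $u$ is loose.}
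\end{align}
Finally, call the pair {\em generic} if almost surely the following holds:
whenever $\eta'\{y\}=\xi'\{x_1\}+\dots+\xi'\{x_k\}$ for distinct atoms
$x_1,\dots,x_k$ of $\xi'$, each of the numbers $\xi'\{x_i\}$ is an atom of
$\alpha$. Every pair with discrete $\alpha$ is generic. So is every pair in
which the masses of the atoms of $\xi'$ are i.i.d.\ marks, independent of
their locations and of $\eta'$.

Our main result is the following.

\begin{theorem}\label{main}
Let $(\xi,\eta)$ be a non-periodic pair.

{\em (a)} If there is a balancing factor allocation, then \eqref{I} holds.

{\em (b)} If \eqref{I} and \eqref{II} hold, and if either $\alpha$ is
finite or \eqref{III} holds, then there is a balancing factor allocation.

{\em (c)} If $\alpha$ is finite and the pair is generic, then there is a
balancing factor allocation if and only if \eqref{I} and \eqref{II} hold.
\end{theorem}

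The case $\alpha=0$ is the one settled in \cite{LT21,KM23}, and we use
those papers to move the diffuse part of the source. Condition \eqref{I}
alone is necessary and sufficient if $\alpha$ is discrete and finite, and
also if $\alpha$ and $\beta$ are both discrete. For any finite $\alpha$,
conditions \eqref{I} and \eqref{II} say exactly when {\em all}
non-periodic pairs with the given spectra can be balanced, because some of
these pairs are generic. Section~\ref{secsmall} extends the exact criterion
to many infinite $\alpha$, including all those with
$\int u\,\alpha(du)<\int u\,\beta(du)$. Periodic pairs are dealt with in
Remark~\ref{periodic}.

In the first example \eqref{I} is equivalent to \eqref{equal}, since
$\phi(u)\ge\lfloor u/a\rfloor\phi(a)$ and $a\lfloor\cdot/a\rfloor\in\Phi$.
In the second, $\phi(u)+\phi(1-u)\le\phi(1)$ gives
$\Delta(\phi)\ge(1-q/2)\phi(1)$, so every $u\in(0,1)$ is loose if $q<2$.

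With external randomisation fewer hypotheses are needed.

\begin{corollary}\label{cmain}
Let $(\xi,\eta)$ be a pair without invariant directions, possibly periodic,
and let $\chi$ be an independent stationary Poisson process. If \eqref{I}
and \eqref{II} hold, then there is a balancing allocation that is a factor
of $(\xi,\eta,\chi)$. Conversely, the existence of any balancing allocation
implies \eqref{I}, and it implies \eqref{II} if $\alpha$ is finite and the
pair is generic.
\end{corollary}

One would like a criterion covering all pairs, possibly involving more of
the distribution of $(\xi,\eta)$ than the spectra. Any condition formed
from countably many expectations by limits and countable quantifiers
defines a Borel set of distributions. Our second theorem shows that no such
condition works once either hypothesis in Theorem~\ref{main}(c) is dropped.

\begin{theorem}\label{nonborel}
Let $d\ge1$, and consider either of the following classes of non-periodic
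pairs on $\R^d$:

{\em (a)} the pairs with finite $\alpha$ and $\beta$;

{\em (b)} the generic pairs that have discrete $\alpha$ and satisfy \eqref{I}.

\noindent
There is no Borel set $\mathcal B$ of distributions such that a pair in the
class has a balancing factor allocation if and only if its distribution
lies in $\mathcal B$. For $d\ge2$ this remains true if $\xi$ and $\eta$ are
also required to be diffuse.
\end{theorem}

Section~\ref{secprelim} contains the framework and two lemmas on point
processes. Section~\ref{secpack} reduces allocations to packings of atoms.
Packings are constructed for discrete $\alpha$ in Section~\ref{secdisc} and
for general $\alpha$ in Section~\ref{secgen}. Section~\ref{secgeneric}
treats necessity and completes the proofs of Theorem~\ref{main} and
Corollary~\ref{cmain}. Section~\ref{secsmall} is about small atoms, and
Section~\ref{seccounter} proves Theorem~\ref{nonborel}. The remarks in
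Section~\ref{secrem} include the origins of the methods.

\section{Preliminaries}\label{secprelim}

We use the framework of \cite{LT09,LT21}. A {\em flow} is a standard Borel
probability space $(\Omega,\mathcal F,\BP)$ with a measurable action
$(\theta_x)_{x\in\R^d}$ under which $\BP$ is stationary and ergodic. Random
measures and allocations are measurable and satisfy
$$
\xi(\theta_y\omega,C-y)=\xi(\omega,C),\qquad
\tau(\theta_y\omega,x-y)=\tau(\omega,x)-y
$$
outside an invariant null set. The allocation $\tau$ balances $\xi$ and
$\eta$ if almost surely $\xi(\tau=\infty)=0$ and $\xi(\tau\in\cdot)=\eta$.
A factor allocation is an allocation on the {\em canonical} flow, where
$\Omega$ is the space of pairs of locally finite measures and $\BP$ is the
distribution of $(\xi,\eta)$.

We need the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{LT21}}]\label{thLT}
Suppose that a flow carries a pair with diffuse source and a non-zero
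stationary simple point process of finite intensity. Then the pair has a
balancing allocation on this flow.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{KM23}}]\label{thKM}
A pair without invariant directions has a non-zero simple point process as
a factor.
\end{theorem}

The process in Theorem~\ref{thKM} can be taken to have finite intensity:
for a sufficiently small $r$, delete the points that have another point
within distance $r$. The next reduction is also from \cite{KM23}.

\begin{lemma}\label{reduce}
Let $V\ne\R^d$. The pair $(\xi,\eta)$ has a balancing factor allocation if
and only if the reduced pair has one.
\end{lemma}

\begin{proof}
Write points as $v+w$ with $v\in V$ and $w\in V^\perp$. If $\tau'$ balances
the reduced pair, put $\tau(v+w):=v+\tau'(w)$. Conversely, a factor
allocation satisfies $\tau(v+w)=v+\tau(w)$, because $\theta_v$ fixes
$(\xi,\eta)$. Let $\tau'(w)$ be the projection of $\tau(w)$ on $V^\perp$,
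with $\infty$ projected to $\infty$. In both cases Fubini's theorem shows
that $\tau$ maps $\lambda_V\otimes\xi'$ to
$\lambda_V\otimes\xi'(\tau'\in\cdot)$.
\end{proof}

From here to the end of Section~\ref{secsmall} we assume that $V=\{0\}$,
unless stated otherwise. We call the atoms of $\xi$ {\em items} and the
atoms of $\eta$ {\em bins}. Put
$$
m:=\xi\{0\},\quad c:=\eta\{0\},\quad X:=\{m>0\},\quad Y:=\{c>0\}.
$$
We identify a measurable set $A\subset X\cup Y$ with the random countable
set $A(\omega):=\{x:\theta_x\omega\in A\}$, and denote its intensity by
$$
\mu(A):=\BE\,\#\big(A(\omega)\cap[0,1)^d\big).
$$
This is a $\sigma$-finite measure. The spectra are the images of $\mu|_X$
under $m$ and of $\mu|_Y$ under $c$. They have finite first moments, so
they are finite away from $0$. If $p$ is an equivariant map from $A$ to $B$
and $f\ge0$ is measurable, the mass transport principle (Neveu's exchange
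formula, see \cite{LT09}) states that
\begin{align}\label{mtp}
\int_Af\,d\mu=\int_B\ \sum_{x\in A(\omega):\,p(\omega,x)=0}
f(\theta_x\omega)\,\mu(d\omega).
\end{align}

The following lemma is standard; compare \cite{HPPS09}.

\begin{lemma}\label{match}
If $\mu(A)\le\mu(B)<\infty$, then there is an equivariant injection of $A$
into $B$.
\end{lemma}

\begin{proof}
List the open balls with rational centre and radius as $G_1,G_2,\dots$.
Call $x\in A(\omega)$ and $y\in B(\omega)$ {\em $n$-partners} if
$B(\omega)\cap(x+G_n)=\{y\}$ and $A(\omega)\cap(y-G_n)=\{x\}$. A point has
at most one $n$-partner. At step $n$, match all $n$-partners that are both
still unmatched. By local finiteness, any $x\in A(\omega)$ and
$y\in B(\omega)$ are $n$-partners for some $n$. So in the end one of the
two sets is exhausted, and by ergodicity one of them is exhausted almost
surely. If it is $B$, then by \eqref{mtp} the matched part of $A$ has
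intensity $\mu(B)\ge\mu(A)$, so $A$ is exhausted too.
\end{proof}

Call a flow {\em aperiodic} if almost surely the stabiliser of $\omega$ is
a discrete group of rank less than $d$. The canonical flow of a
non-periodic pair with $V=\{0\}$ is aperiodic. So is the product of any
flow with a stationary Poisson process; the product is ergodic because the
Poisson process is mixing.

\begin{lemma}\label{split}
On an aperiodic flow $\mu$ is non-atomic. Hence every $A$ with
$0<\mu(A)<\infty$ carries a measurable function that is uniformly
distributed on $[0,1]$ under $\mu|_A/\mu(A)$.
\end{lemma}

\begin{proof}
Suppose that $A=\{\omega_0\}$ has $\mu(A)>0$. Then the orbit of $\omega_0$
has positive probability, so its stabiliser is discrete and of rank less
than $d$. Each $A(\omega)$ is empty or a coset of this group, and so has
$O(n^{d-1})$ points in $[0,n)^d$, uniformly in $\omega$. Thus
$n^d\mu(A)=O(n^{d-1})$, a contradiction. The second claim holds for every
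non-atomic standard probability space.
\end{proof}

\section{Allocations and Packings}\label{secpack}

A {\em packing} is an equivariant map $p$ from the items to the bins such
that almost surely
$$
\sum_{x:\,p(x)=y}\xi\{x\}\le\eta\{y\}\qquad\text{for all bins $y$.}
$$
The difference of the two sides is the {\em free space} of $y$. Packings
make sense for any two stationary random measures of finite intensity on a
flow. In Sections \ref{secpack}--\ref{secsmall}, statements that concern
only packings do not require the two intensities to be equal.

\begin{proposition}\label{ppack}
A pair without invariant directions has a balancing allocation on a given
flow if and only if it has a packing on that flow.
\end{proposition}

\begin{proof}
The restriction of a balancing allocation to the items is a packing.
Conversely, let $p$ be a packing and write $\xi=\xi^\dc+\xi^\df$ for the
decomposition into discrete and diffuse parts. Then
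$\tilde\eta:=\eta-\xi^\dc(p\in\cdot)$ is a stationary random measure. By
\eqref{mtp} it has the same intensity as $\xi^\df$. If this intensity is
zero, we are done. Otherwise Theorem~\ref{thKM}, applied to $(\xi,\eta)$,
supplies the point process needed to apply Theorem~\ref{thLT} to
$(\xi^\df,\tilde\eta)$. Use $p$ on the items and the resulting allocation
elsewhere.
\end{proof}

\begin{proposition}\label{pnec}
If there is a packing, then \eqref{I} holds.
\end{proposition}

\begin{proof}
On $Y$, let $m_1,m_2,\dots$ be the masses of the items in the bin at the
origin. By \eqref{mtp},
\begin{align}\label{gap}
\Delta(\phi)=\int_Y\Big(\phi(c)-\sum_i\phi(m_i)\Big)\,d\mu .
\end{align}
The integrand is non-negative, since $\phi$ is superadditive and
non-decreasing.
\end{proof}

\section{Source with a Discrete Spectrum}\label{secdisc}

In this section $\alpha$ is discrete, with atoms $a_i$, $i\in I$. The idea
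is to let each bin order a list of items that fits into it, in such a way
that the demand for every mass is at least the supply. The lists come from
linear programming duality, and Lemma~\ref{match} delivers the items.

\begin{lemma}\label{lp}
Assume \eqref{I}. Then there is a probability kernel $\kappa$ from
$(0,\infty)$ to $\N_0^I$ such that, for $\beta$-almost every $b$, the
measure $\kappa(b,\cdot)$ is concentrated on $\{n:\sum_in_ia_i\le b\}$, and
\begin{align}\label{demand}
\iint n_i\,\kappa(b,dn)\,\beta(db)\ge\alpha\{a_i\},\qquad i\in I.
\end{align}
\end{lemma}

\begin{proof}
The set $K:=\{(b,n):\sum_in_ia_i\le b\}$ is closed in
$(0,\infty)\times\N_0^I$. Let $\Pi$ be the set of measures on $K$ whose
first marginal is the finite measure $b\,\beta(db)$. It is non-empty,
convex and weakly closed. It is also tight, because the part of $K$ above a
compact set of values of $b$ is compact. So $\Pi$ is compact. As
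$n_i/b\le1/a_i$ on $K$, the linear functionals
$$
F_i(\pi):=\int\frac{n_i}{b}\,\pi(d(b,n))
$$
are continuous on $\Pi$. It suffices to find $\pi\in\Pi$ with
$F_i(\pi)\ge\alpha\{a_i\}$ for all $i$, and to disintegrate it.

Suppose there is no such $\pi$. By compactness the inequalities indexed by
some finite $J\subset I$ are already inconsistent. Separate the compact
convex set $\{(F_i(\pi))_{i\in J}:\pi\in\Pi\}$ from the orthant
$\prod_{i\in J}[\alpha\{a_i\},\infty)$. This gives $w_i\ge0$ with
\begin{align}\label{sep}
\sum_{i\in J}w_iF_i(\pi)<\sum_{i\in J}w_i\,\alpha\{a_i\},\qquad\pi\in\Pi .
\end{align}
After scaling, $w_i\le a_i$. Then
$$
\phi(b):=\max\Big\{\sum_{i\in J}w_in_i:\ n\in\N_0^J,\
\sum_{i\in J}n_ia_i\le b\Big\}
$$
belongs to $\Phi$ and satisfies $\phi(a_i)\ge w_i$. For each $b$ take the
first maximiser in a fixed enumeration of $\N_0^J$, and extend it by zeros.
This defines a $\pi\in\Pi$ for which the left side of \eqref{sep} is
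$\int\phi\,d\beta$. The right side is at most $\int\phi\,d\alpha$, which
contradicts \eqref{I}.
\end{proof}

\begin{proposition}\label{pdisc}
Let the flow be aperiodic, let $\alpha$ be discrete, and assume \eqref{I}.
Assume also that $\beta$ is discrete, or that the flow carries a stationary
Poisson process $\chi$ independent of $(\xi,\eta)$. Then there is a packing.
\end{proposition}

\begin{proof}
There is a function $U\colon Y\to[0,1]$ such that the image of $\mu|_Y$
under $(c,U)$ is the product of $\beta$ and Lebesgue measure. For discrete
$\beta$, apply Lemma~\ref{split} to each set $\{c=b\}$. In the other case,
take $U:=\exp(-\lambda_\chi R)$, where $R$ is the volume of the largest
open ball around the origin that contains no point of $\chi$.

Choose a measurable $f$ such that $f(b,\cdot)$ maps Lebesgue measure on
$[0,1]$ to $\kappa(b,\cdot)$, and put $(N_i)_{i\in I}:=f(c,U)$. Then
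$\sum_iN_ia_i\le c$ almost everywhere on $Y$. The sets
$Y_{ij}:=Y\cap\{N_i\ge j\}$, $j\ge1$, have intensity at most
$\beta[a_i,\infty)<\infty$. By \eqref{demand},
$$
\sum_j\mu(Y_{ij})\ge\alpha\{a_i\}=\mu(m=a_i).
$$
Use Lemma~\ref{split} to partition $\{m=a_i\}$ into sets $X_{ij}$ with
$\mu(X_{ij})\le\mu(Y_{ij})$, and Lemma~\ref{match} to inject $X_{ij}$ into
$Y_{ij}$. Each bin receives at most $N_i$ items of mass $a_i$, so together
these injections form a packing.
\end{proof}

\section{Source with a General Spectrum}\label{secgen}

We now round the masses of the items up and the masses of the bins down.
Looseness is what pays for the rounding.

\begin{proposition}\label{pgen}
Let the flow be aperiodic, and assume \eqref{I} and \eqref{II}. Assume also
that \eqref{III} holds, or that the flow carries a stationary Poisson
process independent of $(\xi,\eta)$. Then there is a packing.
\end{proposition}

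\begin{proof}
Suppose first that \eqref{III} holds, and put
$\gamma:=\alpha^\df+\beta^\df$. By \eqref{loose} and the Lindel\"of
property, the loose points are covered by countably many intervals
$(l_k,r_k)$, $k\ge1$, with $l_k>0$ and
$$
\eps_k\big(\phi(r_k)-\phi(l_k)\big)\le\Delta(\phi),\qquad\phi\in\Phi,
$$
for suitable $\eps_k>0$. On $[l_k,r_k]$ the measure $\gamma$ is finite and
diffuse. So there are points $l_k=t_{k,0}<\dots<t_{k,n_k}=r_k$ with
$\gamma(t_{k,j-1},t_{k,j}]\le2^{-k}\eps_k$ for all $j$.

For a loose $u$, take the least $k$ with $u\in(l_k,r_k)$, and then the $j$
with $u\in(t_{k,j-1},t_{k,j}]$. Put $u^+:=t_{k,j}$ if $\alpha\{u\}=0$, and
$u^-:=t_{k,j-1}$ if $\beta\{u\}=0$. In all other cases put $u^+:=u$ and
$u^-:=u$, respectively. For $\phi\in\Phi$,
\begin{align*}
\int\big(\phi(u^+)-\phi(u)\big)\,\alpha(du)
&+\int\big(\phi(u)-\phi(u^-)\big)\,\beta(du)\\
&\le\sum_k2^{-k}\eps_k\sum_j\big(\phi(t_{k,j})-\phi(t_{k,j-1})\big)
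\le\Delta(\phi).
\end{align*}
Hence
\begin{align}\label{rounded}
\int\phi(u^+)\,\alpha(du)\le\int\phi(u^-)\,\beta(du),\qquad\phi\in\Phi .
\end{align}
Consider the random measures
$$
\xi^+:=\sum_{x\in X(\omega)}(\xi\{x\})^+\,\delta_x,\qquad
\eta^-:=\sum_{y\in Y(\omega)}(\eta\{y\})^-\,\delta_y,
$$
where the superscripts denote the roundings just defined. By
\eqref{rounded} with $\phi(u)=u$ they have finite intensities. Their
spectra are discrete by \eqref{II} and \eqref{III}, and satisfy \eqref{I}
by \eqref{rounded}. Proposition~\ref{pdisc} gives a packing for
$(\xi^+,\eta^-)$, and this is also a packing for $(\xi,\eta)$.

If a Poisson process is available, argue in the same way with
$\gamma:=\alpha^\df$ and $u^-:=u$, and use the second case of
Proposition~\ref{pdisc}.
\end{proof}

\section{Generic Pairs}\label{secgeneric}

In a generic pair with finite $\alpha$, a bin containing an item from the
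diffuse part of the spectrum cannot be exactly full. We show that its free
space produces loose points.

\begin{proposition}\label{pgeneric}
Let $\alpha$ be finite and let $(\xi,\eta)$ be generic. If there is a
packing, then \eqref{II} and \eqref{III} hold.
\end{proposition}

\begin{proof}
For $1/\delta\in\N$, let $Y_\delta$ be the set of bins with free space at
least $\delta$ and at most $1/\delta$ items. Let $\beta_\delta$ be the
spectrum of these bins, and $\alpha_\delta$ the spectrum of the items in
them. On $Y_\delta$ we have, for each item $j$ in the bin,
$$
\phi(c)\ge\phi(m_j+\delta)+\sum_{i\ne j}\phi(m_i),
\qquad\text{and also}\qquad \phi(c-\delta)\ge\sum_i\phi(m_i).
$$
So the integrand in \eqref{gap} is at least
$\delta\sum_j(\phi(m_j+\delta)-\phi(m_j))$, and at least
$\phi(c)-\phi(c-\delta)$. By \eqref{mtp} it follows that
\begin{align}
\label{g1}
\Delta(\phi)&\ge\delta\int\big(\phi(s+\delta)-\phi(s)\big)\,\alpha_\delta(ds),\\
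\label{g2}
\Delta(\phi)&\ge\int\big(\phi(s)-\phi(s-\delta)\big)\,\beta_\delta(ds).
\end{align}

Suppose that $\alpha_\delta(u-\delta,u)>0$. Then
$q:=\alpha_\delta[u-\delta+\eps,u-\eps]>0$ for some $\eps\in(0,u)$, and
\eqref{g1} gives $\Delta(\phi)\ge\delta q\,(\phi(u+\eps)-\phi(u-\eps))$.
Decreasing $\eps$, we see that $u$ is loose. In the same way \eqref{g2}
shows that $u$ is loose if $\beta_\delta(u,u+\delta)>0$. Thus a point of
the support of $\alpha_\delta$ or $\beta_\delta$ that is not loose is
isolated from one side in that support. There are only countably many such
points. Let $C$ be a countable set containing all of them, for all
$\delta$, and containing all finite sums of atoms of $\alpha$. With $L$
denoting the set of loose points, every $\alpha_\delta$ and $\beta_\delta$
is concentrated on $L\cup C$.

Since $\alpha$ is finite, \eqref{mtp} shows that almost surely every bin
contains finitely many items. If a bin has no free space, then by
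genericity its mass and the masses of its items all lie in $C$. Every other
bin belongs to $Y_\delta$ for all small $\delta$. Hence, outside $C$, we
have $\alpha_\delta\uparrow\alpha$ and $\beta_\delta\uparrow\beta$ as
$\delta\downarrow0$. So $\alpha$ and $\beta$ are concentrated on $L\cup C$,
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce} we may assume that $V=\{0\}$. The canonical flow is
then aperiodic, and by Proposition~\ref{ppack} the question is whether it
carries a packing. Part (a) is Proposition~\ref{pnec}. Under \eqref{III},
part (b) is Proposition~\ref{pgen}.

To finish (b) we show that, for finite $\alpha$, conditions \eqref{I} and
\eqref{II} imply \eqref{III}. This is a statement about the spectra only.
Take independent Poisson processes on $\R^d\times(0,\infty)$ with intensity
measures $dx\,\alpha(du)$ and $dx\,\beta(du)$, and replace each point
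$(x,u)$ by the measure $u\delta_x$. The two resulting random measures have
spectra $\alpha$ and $\beta$. They are generic, because the masses in the
first are independent marks. After adding a third independent Poisson
process, Proposition~\ref{pgen} gives a packing for them. Then
Proposition~\ref{pgeneric} gives \eqref{III}.

Part (c) follows from (a), (b) and Proposition~\ref{pgeneric}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmain}]
The canonical flow of $(\xi,\eta,\chi)$ is aperiodic, so the first claim
follows from Propositions~\ref{pgen} and~\ref{ppack}. The second follows
from Propositions \ref{ppack}, \ref{pnec} and~\ref{pgeneric}, which hold on
any flow.
\end{proof}

\section{Source with Many Small Atoms}\label{secsmall}

Small items can often be treated like diffuse mass. Call $t>0$ a
{\em cut-off} if $\beta[t,\infty)>0$ and
\begin{align}\label{cut}
\int_{(s,\infty)}u\,\alpha(du)\le\int_{(s,\infty)}(u-s)\,\beta(du),
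\qquad 0<s<t .
\end{align}
If $\int u\,\alpha(du)<\int u\,\beta(du)$, then every sufficiently small
$t$ is a cut-off. If the two integrals are equal, then \eqref{cut} becomes
$\int\min(u,s)\,\beta(du)\le\int_{(0,s]}u\,\alpha(du)$, which asks for a
good supply of small items.

\begin{proposition}\label{psmall}
Let $t$ be a cut-off. On an aperiodic flow, every packing of the items of
mass greater than $t$ extends to a packing of all items. Consequently
Theorem~\ref{main} remains true if $\alpha$ is replaced throughout by its
restriction to $(t,\infty)$, which is a finite measure.
\end{proposition}

\begin{proof}
We pack the items in order of decreasing mass. A {\em partial packing} is a
packing of a measurable subset of $X$. Its {\em weight} is the intensity of
the packed mass. Its {\em threshold} is the essential supremum of the
masses of the unpacked items, or $0$ if there are none. Call it
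{\em ordered} if almost surely no item lighter than the threshold is packed.

The given packing is ordered. Extend it repeatedly, each time to an ordered
partial packing that gains at least half the supremum of the possible gains
in weight. The union is an ordered partial packing. The gains tend to $0$,
so the union has no ordered extension of larger weight. Let $s\le t$ be its
threshold, and suppose that $s>0$.

Let $B$ be the set of bins with free space at least $s$. If $\mu(B)=0$,
then every bin with $c\ge s$ holds more than $c-s$. Since
$\beta[s,\infty)>0$, the weight is then strictly larger than
$\int_{(s,\infty)}(u-s)\,\beta(du)$. But the weight is at most
$\int_{[s,\infty)}u\,\alpha(du)$. This contradicts the inequality obtained
from \eqref{cut} by approaching $s$ from the left. So $0<\mu(B)<\infty$.

If the unpacked items of mass exactly $s$ have positive intensity, use
Lemma~\ref{split} to choose a set $A$ of them with $0<\mu(A)\le\mu(B)$.
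Otherwise $A:=\{s-\eps<m<s\}$ satisfies $0<\mu(A)\le\mu(B)$ for small
$\eps$. In both cases, injecting $A$ into $B$ by Lemma~\ref{match} gives an
ordered extension of larger weight. This contradiction shows that $s=0$.

For the last claim, apply the packing arguments in the proof of
Theorem~\ref{main} to the items of mass greater than $t$, working on the
canonical flow of the reduced pair.
\end{proof}

\begin{example}
Let $\eta$ be a simple point process of intensity $1$, and let
$\alpha(du)=du/u$ on $(0,1)$, so that $\xi$ is purely atomic. Then $t=1$ is
a cut-off and there are no larger items. The pair is not periodic, since
periodic pairs have discrete spectra. Hence a balancing factor allocation
exists, whatever the joint distribution. Here $\Delta(\phi)=0$ for
$\phi(u)=u$, so no point is loose for the untruncated spectrum.
\end{example}

\section{Counterexamples}\label{seccounter}

We prove Theorem~\ref{nonborel} by constructing, for each countable tree,
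two pairs on $\R$. Each has a balancing factor allocation exactly when the
tree has an infinite branch.

Number the finite sequences of natural numbers by $0,1,2,\dots$, so that
the empty sequence is $0$ and every sequence comes after its proper initial
segments. A {\em tree} is a non-empty set $T\subset\N_0$ closed under
taking initial segments. Write $n\to k$ if $k\in T$ and $k$ extends $n$ by
one term; then $n<k$. A {\em branch} is an infinite sequence
$0=n_0\to n_1\to\cdots$. In the compact space of trees, the set of trees
with a branch is complete analytic, and in particular not Borel
\cite[Theorem 27.1]{Kechris}.

Let $\Z_2$ be the group of $2$-adic integers, with Haar probability measure
$\rho$. Write $y_0,y_1,\dots$ for the digits of $y\in\Z_2$, and $v(y)$ for
the index of the first non-zero digit. Let $Z$ have distribution $\rho$,
and let $S$ be independent and uniform on $[0,1)$. We call the points
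$i-S$, $i\in\Z$, {\em sites}, and give the site $i-S$ the {\em name} $Z+i$.
The named sites form a stationary and ergodic marked point process that is
fixed by no shift. Almost surely no site has the name $0$. We refer to
sites by their names.

In both constructions $(\xi,\eta)$ will be a Borel function of $(T,Z,S)$,
so that its distribution is a Borel function of $T$. Moreover $(\xi,\eta)$
will determine the named sites, so that the pair is not periodic.

\begin{proposition}\label{pfirst}
There is a Borel family of pairs on $\R$, indexed by trees and with finite
spectra, with the following property. If $T$ has a branch, then there is a
balancing factor allocation. If not, then there is no balancing allocation
on any flow.
\end{proposition}

\begin{proof}
{\em Step 1: a system of constraints.} For each site $y$ and each
$n\le v(y)$ introduce variables $g_n(y),h_n(y)\in\{0,1\}$. Impose the
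clauses
\begin{align}
\label{c1}&g_0(y)=1,\\
\label{c2}&g_n(y-2^n)=0\ \text{ or }\ g_n(y)=1,\\
\label{c3}&g_n(y)=0\ \text{ or }\ h_n(y-2^n)=0\ \text{ or }\ h_n(y)=1\
\text{ or }\ g_{v(y)}(y)=1,
\end{align}
where the last alternative in \eqref{c3} is included only if $n\to v(y)$.
Require also, for each $n$, that
\begin{align}\label{c4}
\text{the sites with $v(y)\ge n$ and $h_n(y)=1$ have intensity $2^{-n-1}$.}
\end{align}
A {\em solution} is an equivariant assignment of values satisfying
\eqref{c1}--\eqref{c4}, on some flow that carries the named sites.

Suppose that $T$ has a branch. Put $g_n\equiv1$ for $n$ on the branch and
$g_n\equiv0$ otherwise. Put $h_n(y):=1-y_k$, where $k$ is the successor of
$n$ on the branch, or $k:=n+1$ if $n$ is not on the branch. If $v(y)\ge n$,
then $h_n(y-2^n)=1$ and $h_n(y)=0$ can hold together only when $v(y)=k$.
So this is a solution, and it depends only on the names.

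Conversely, take any solution. The sites with $v(y)\ge n$ form an
arithmetic progression of step $2^n$, along which $g_n$ is non-decreasing
by \eqref{c2}. A stationary point process with at most one point is empty,
so $g_n$ has no jump. By ergodicity $g_n$ is a deterministic constant.
Suppose that $g_n=1$, and that $g_k=0$ whenever $n\to k$. Then \eqref{c3}
makes $h_n$ non-decreasing, and hence a deterministic constant, contrary to
\eqref{c4}. Starting from $g_0=1$, we thus find a branch.

{\em Step 2: equations.} A {\em literal} is a variable $x$ or its
complement $1-x$. Each clause says that one of $r\le4$ literals equals $1$.
Replace it by the equation stating that these literals, together with $r-1$
new binary variables, add up to $r$. The new variables can be chosen to
satisfy this equation exactly when the clause holds. Add also the
equivalent {\em mirror} equation, stating that the complements of these
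$2r-1$ literals add up to $r-1$. Now $x$ and $1-x$ occur in the same number
of equations, and this number is bounded. Let $a_x$ be this number,
increased by $1$ if $x$ is one of the $h_n(y)$.

{\em Step 3: items and bins.} We use three kinds of {\em labels}: pairs
$(e,\ell)$, where $\ell$ is a literal of the equation $e$; variables $x$;
and symbols $(n,+)$ and $(n,-)$, $n\ge0$, which do not depend on a site.
Every item has a label and an integer {\em value}:
\begin{itemize}
\item each label $(e,\ell)$ has two items, of values $0$ and $1$;
\item each label $x$ has two items, of values $0$ and $a_x$;
\item for each site $y$ and $n\le v(y)$ there is one item labelled $(n,+)$
and one labelled $(n,-)$, both of value $0$ if $v(y)=n$ and of value $1$
otherwise.
\end{itemize}
Every bin has a set of labels and an integer {\em target}:
\begin{itemize}
\item each equation $e$ has a bin with the labels $(e,\ell)$, whose target
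is the right side of $e$;
\item each literal $\ell\in\{x,1-x\}$ has a bin with target $a_x$, carrying
the label $x$ and all labels $(e,\ell)$. If $x=h_n(y)$, then the bin of $x$
also carries $(n,+)$ and the bin of $1-x$ also carries $(n,-)$.
\end{itemize}

Labels can be coded by elements of $\N\times\Z_2$, independently of $T$.
There is a Borel injection $\iota\colon\N\times\Z_2\to(1,2)$ whose values,
together with $1$, are linearly independent over the rationals. Indeed,
take an uncountable Borel set of algebraically independent reals
\cite{vN28} and shift each element by an integer. The mass of an item is
$\iota$ of its label plus its value. The mass of a bin is the sum of
$\iota$ over its labels plus its target.

Each site $y$ gives rise to $O(v(y)+1)$ items and bins, all of bounded
mass. Place them by a fixed rule at distinct points of the unit interval
starting at the site, with the item of label $g_0(y)$ and value $0$ at the
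site itself. This defines purely atomic $\xi$ and $\eta$, and $\xi$
determines the named sites. The spectra are finite since $\BE v(Z)<\infty$.

The intensities agree. Indeed, a label of the first two kinds is carried by
two items and two bins, and each label $(n,\pm)$ is carried by one item and
one bin per site with $v(y)\ge n$. So by \eqref{mtp} the $\iota$-terms
contribute equally. To compare values with targets, credit each bin, for
each of its labels, with the mean value of the items having that label; for
$(n,\pm)$ this mean is $1/2$. A literal bin is credited with
$a_x/2+a_x/2$, which is its target. An equation and its mirror are together
credited with $2r-1$, which is the sum of their targets.

{\em Step 4: allocations are solutions.} A balancing allocation fills every
bin exactly, and with finitely many items. By linear independence, a bin
receives one item for each of its labels and nothing else, and the values
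add up to its target. Give the literal $\ell\in\{x,1-x\}$ the value $1$ if
its bin receives the item with label $x$ and value $a_x$, and the value $0$
otherwise. This is consistent, since exactly one of the two bins receives
that item. The other $a_x$ items in the bin of $\ell$ must all have value
$1-\ell$. Hence the item with label $(e,\ell)$ in the bin of $e$ has value
$\ell$, and all equations hold. Furthermore, the items with label $(n,+)$
and value $0$ are matched bijectively with the sites at which $h_n=1$.
They have intensity $2^{-n-1}$, so \eqref{c4} holds. By Step 1, $T$ has a
branch.

Conversely, if $T$ has a branch, take the solution from Step 1 and choose
the new variables by a fixed rule. Distribute the items of the first two
kinds as just described. For each label $(n,\pm)$ and each value, the
supply and the demand both have intensity $2^{-n-1}$, so these items can be
distributed by Lemma~\ref{match}. This gives a packing on the canonical
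flow, and Proposition~\ref{ppack} applies.
\end{proof}

\begin{proposition}\label{psecond}
There is a Borel family of pairs on $\R$, indexed by trees, with discrete
$\alpha$ and satisfying \eqref{I}, such that a balancing factor allocation
exists if and only if $T$ has a branch.
\end{proposition}

\begin{proof}
{\em Step 1: a system of integral equations.} Put $E_n:=\{v=n\}$. On $E_n$
the digits $y_i$, $i>n$, are independent fair bits. So the Walsh functions
$w=\prod_{i\in J}(-1)^{y_i}$, for finite $J\subset\{n+1,n+2,\dots\}$, form
an orthogonal basis of $L^2(E_n)$. Put $r_k(y):=(-1)^{y_{2k+1}}$. The
{\em allowed} functions on $E_n$ are the $r_k$ with $n\to k$, and also
$r_n$ if $n\ne0$. For $n\to k$ put
$E_{n,k}:=E_n\cap\{y_{2i}=0\text{ for }n<i\le k\}$, so that
$\rho(E_{n,k})=\rho(E_k)$. Consider the following equations for a Borel
function $h$ on $\Z_2$:
\begin{align}
\label{w1}
\int_Ah\,d\rho&=\tfrac12\rho(A),&&A=E_n\cap\{w=1\},\quad
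w\text{ not allowed on }E_n,\\
\label{w2}
\int_Ah\,d\rho&=\tfrac34\rho(A),&&A=(E_{n,k}\cup E_k)\cap\{r_k=1\},\quad n\to k .
\end{align}
The case $w\equiv1$ is included, so every solution has $\int h\,d\rho=1/2$.

Put $f:=2h-1$. Then \eqref{w1} says that on each $E_n$ the function $f$
lies in the closed span of the allowed functions. Given this, \eqref{w2}
says that for $n\to k$ the coefficients of $r_k$ on $E_n$ and on $E_k$ add
up to $1$. There is always a $[0,1]$-valued solution $h^*$, given by $f=0$
on $E_0$ and $f=r_n$ on $E_n$ for $n\ge1$.

We claim that there is a $\{0,1\}$-valued solution if and only if $T$ has a
branch. Given a branch, take $f=r_{n_{i+1}}$ on $E_{n_i}$, and $f=r_n$ on
the other sets $E_n$. Conversely, if $f=\sum c_kr_k$ and $f^2=1$ on $E_n$,
then integrating $f^2r_kr_l$ gives $c_kc_l=0$ for $k\ne l$. So $f=\pm r_k$
on $E_n$ for one allowed $r_k$. On $E_0$ we must have $0\to k$. By
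\eqref{w2}, $f\ne\pm r_k$ on $E_k$, so there $f=\pm r_l$ with $k\to l$.
Continuing in this way produces a branch.

List the equations as $\int_{A_j}h\,d\rho=a_j$, $j\ge1$. Use a numbering
that does not depend on $T$, with $A_j=\emptyset$ and $a_j=0$ for equations
that are absent for the given tree. The sets $A_j$ separate the points of
$\Z_2$. Indeed, they include the $E_n$, and the Walsh functions with
$\#J\ge2$ are never allowed and separate the points of $E_n$.

{\em Step 2: items and bins.} Put $\delta_1:=0$ and $\delta_j:=10^{-3j-2}$
for $j\ge2$. An item of {\em level} $j\ge1$ and {\em type}
$(\sigma,\zeta)\in\{0,1\}^2$ has mass
$$
m_j(\sigma,\zeta):=10^{-3j}(1+\sigma/10)+\zeta(\delta_{j+1}-\delta_j).
$$
At each site $y$ place a bin of mass
\begin{align}\label{cap}
c(y):=\sum_j10^{-3j}\big(1+\I_{A_j}(y)/10\big)
=\sum_jm_j(\I_{A_j}(y),\zeta),\qquad\zeta\in\{0,1\}.
\end{align}
At distance $2^{-j}$ to the right of each site place one item of level $j$.
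Choose its type as a Borel function of $T$ and the name, so that the types
$(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ have intensities
$$
a_j,\qquad\rho(A_j)-a_j,\qquad\tfrac12-a_j,\qquad\tfrac12-\rho(A_j)+a_j .
$$
These four numbers form the distribution of $(\I_{A_j}(Z),\zeta)$ when,
given $Z$, the bit $\zeta$ equals $1$ with probability $h^*(Z)$. Taking
expectations in \eqref{cap} therefore shows that $\lambda_\xi=\lambda_\eta$.
Applying $\phi\in\Phi$ before taking expectations gives \eqref{I}. Clearly
$\alpha$ is discrete. The function $c$ is injective, so $\eta$ determines
the named sites.

{\em Step 3: packings are solutions.} Given a $\{0,1\}$-valued solution
$h$, let the bin at $y$ order one item of level $j$ and type
$(\I_{A_j}(y),h(y))$ for each $j$. These items fit by \eqref{cap}. Supply
and demand agree, so Lemma~\ref{match} and Proposition~\ref{ppack} give a
balancing factor allocation.

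Conversely, take a packing on the canonical flow. The contents of a bin are
then a Borel function of its name. We show by induction on $j$ that almost
every bin $y$ holds exactly one item of level $j$, and that its type is
$(\I_{A_j}(y),h(y))$, where $h(y)\in\{0,1\}$ does not depend on $j$.
Suppose this is true for the lower levels. Their items leave the space
$$
\sum_{i\ge j}10^{-3i}\big(1+\I_{A_i}(y)/10\big)-h(y)\delta_j<1.2\cdot10^{-3j},
$$
where terms with the factor $\delta_1$ are read as $0$. An item of level
$j$ has mass at least $0.99\cdot10^{-3j}$, so the bin holds at most one.
These items and the bins both have intensity $1$, so it holds exactly one,
of type $(\sigma(y),\zeta(y))$, say. The space that then remains is
non-negative and less than
$$
10^{-3j-1}\big(\I_{A_j}(y)-\sigma(y)\big)+\delta_j\big(\zeta(y)-h(y)\big)
+1.2\cdot10^{-3j-3}.
$$
Hence $\sigma\le\I_{A_j}$. Both sides have integral $\rho(A_j)$ by
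\eqref{mtp}, so they are equal almost everywhere. For $j=1$ we define
$h:=\zeta$. For $j\ge2$ the same bound now gives $\zeta\ge h$. Both sides
have integral $1/2$, so $\zeta=h$ almost everywhere. This completes the
induction. Counting the items of type $(1,1)$ gives
$\int_{A_j}h\,d\rho=a_j$ for all $j$, so $T$ has a branch by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonborel}]
Let $d=1$. The pairs in Proposition~\ref{pfirst} belong to class (a), and
those in Proposition~\ref{psecond} belong to class (b). If $\mathcal B$
existed, its preimage under the corresponding family would be the set of
trees with a branch, which is not Borel. For $d\ge2$, take the products of
$\xi$ and $\eta$ with Lebesgue measure on $\R^{d-1}$. The new measures are
diffuse and their reduced pair is the original pair. Now apply
Lemma~\ref{reduce}.
\end{proof}

\section{Remarks}\label{secrem}

\begin{remark}\label{periodic}
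Let the pair be periodic. If $V=\R^d$, then $\xi=\eta$. Otherwise we may
assume $V=\{0\}$ by Lemma~\ref{reduce}. By ergodicity, $(\xi,\eta)$ is then
a uniform translate of a fixed $H$-periodic pair, which we view as two
finite measures on the torus $\R^d/H$. A packing on the canonical flow
commutes with $H$ and so descends to the torus. Conversely, an assignment
on the torus lifts to such a packing. By Proposition~\ref{ppack}, a
balancing factor allocation therefore exists if and only if the source
atoms on the torus can be distributed among the destination atoms without
overfilling any of them.
\end{remark}

\begin{remark}
For a tree without a branch, the pair in Proposition~\ref{psecond}
satisfies \eqref{I} and \eqref{II} but has no balancing factor allocation.
So the alternative in Theorem~\ref{main}(b) cannot be omitted. By
Corollary~\ref{cmain}, this pair can be balanced with external
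randomisation. Randomisation does not restore a Borel criterion in general,
as Proposition~\ref{pfirst} shows for $d=1$.
\end{remark}

\begin{remark}
Theorem~\ref{nonborel} leaves room for exact criteria in classes smaller
than the two considered there. We have not found one for all pairs of
independent completely random measures. What remains undecided in that
class is the case of an infinite $\alpha$ with no cut-off.
\end{remark}

\begin{remark}
Invariant allocations to point processes were developed in
\cite{HP05,HHP06}, and stable transports between general stationary random
measures in \cite{HK16}. Several of our tools are adapted from finite bin
packing. The linear program in Lemma~\ref{lp} is the configuration program
of Gilmore and Gomory \cite{GG61}. The elements of $\Phi$ are instances of
dual feasible functions, used by Lueker \cite{Lueker83}. Asymptotically
perfect packing of i.i.d.\ items was characterised by Rhee \cite{Rhee88}.
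In that asymptotic setting a vanishing fraction of waste is allowed,
whereas here every item must be placed; this is why \eqref{II} appears. The
rounding in Section~\ref{secgen} is a version of the grouping of Fernandez
de la Vega and Lueker \cite{FL81}.

The use of two items per label in Proposition~\ref{pfirst} follows the idea
of the reduction from three-dimensional matching to $4$-partition in
\cite{GJ79}. The Walsh functions in Proposition~\ref{psecond} play the same
role as in the classical counterexample to Lyapunov's convexity theorem in
infinite dimensions; see \cite[Chapter IX]{DU77}. Ruling out a
characterisation by showing that a set is not Borel is an established
method; see \cite{FRW11} for ergodic theory and \cite{TV21} for Borel
graphs.
\end{remark}

\end{document}
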